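\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,xspace}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\efx}{\textsc{efx}\xspace}
\newcommand{\efo}{\textsc{ef1}\xspace}

\title{Keeping Someone Waiting: The Golden Ratio for EFX\\ with Subadditive Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Allocations that are \emph{envy-free up to any good} (\efx) need not exist when valuations are subadditive, and the best published approximation for an arbitrary number of such agents is $1/2$. The factor $\phi-1\approx 0.618$, where $\phi$ is the golden ratio, has been available since 2019, but only through arguments that use additivity. We obtain this factor for monotone subadditive valuations under a condition on how the $n$ agents rank single goods: after deleting at most $n$ goods, the agents can be given distinct favorite goods. The deleted goods are still allocated, and nothing further is assumed about the values of larger sets. With at least $5n$ goods, the condition holds for all but an exponentially small fraction of the ranking profiles. The same guarantee holds for arbitrary rankings if each agent's distinct values for single goods are a factor $\phi$ apart. At an arbitrarily small loss, the allocation can be computed with polynomially many value queries.

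Finally, for additive agents with distinct favorite goods, we compute an allocation that is both $3/4$-\efx and envy-free up to one good. The unrestricted versions of both results remain open.
\end{abstract}

\section{Introduction}\label{sec:intro}

When goods are indivisible, some envy may be unavoidable, and the question becomes how little of it we can guarantee. The most demanding of the standard answers is \emph{envy-freeness up to any good} (\efx), introduced by \citet{CKMPSW19}. It asks that an agent's envy for a bundle disappear whichever good is taken out of that bundle. Whether all the goods can always be allocated in this way is open for four or more additive agents.

Much of the progress has therefore concerned approximations. \citet{PR20} proved that $1/2$-\efx allocations exist for all subadditive valuations. For additive valuations, \citet{AMN20} raised the factor to $\phi-1\approx0.618$, and very recently \citet{HV26} raised it to $1/\sqrt2$.

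Beyond additivity, approximation is now known to be necessary. \citet{AMMMSSW26} and \citet{MS26} gave subadditive instances with no $\alpha$-\efx allocation for any $\alpha>2^{-1/6}\approx0.891$. On the positive side, the published guarantee for an arbitrary number of agents is still $1/2$.

The golden-ratio argument breaks down for a simple reason. It gives an agent two goods, each at least as valuable as any remaining good, and concludes that every remaining good is worth at most half of her bundle. A subadditive agent may gain nothing from the second good, or from many more. Every remaining good may then be worth as much as her whole bundle, and the usual completion by envy cycle elimination gives only $1/2$, even if no two agents compete for a favorite good (see Appendix~\ref{app:example}). We ask whether the golden ratio can be recovered by other means.

\medskip
\noindent\textbf{Contribution.} We show that it can, for a large family of instances described entirely by the values of single goods. There are $n$ agents and $m$ goods.

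\begin{mainthm}
Suppose that the valuations are monotone and subadditive, and that one of the following holds.
\begin{enumerate}[label=\rm{\roman*)},itemsep=2pt,topsep=2pt]
\item There is a set of at most $n$ goods after whose deletion the agents can be given distinct favorite goods.\label{main:i}
\item For every agent, any two different values that she has for single goods differ by a factor of at least $\phi$.\label{main:ii}
\end{enumerate}
Then there is a $(\phi-1)$-\efx allocation of all the goods. For every $\varepsilon>0$, a $(\phi-1-\varepsilon)$-\efx allocation can be computed with a number of value queries and operations polynomial in $n$, $m$ and $1/\varepsilon$.
\end{mainthm}

Condition~\ref{main:i} is ordinal and can be tested efficiently. For $m\ge5n$, it fails for at most an $e^{-n/24}$ fraction of the profiles of rankings of single goods (Proposition~\ref{prop:random}). For each of the other profiles, the theorem applies to \emph{every} subadditive instance consistent with it. The guarantee also degrades continuously if the agents only receive approximately favorite goods (Corollary~\ref{cor:robust}). In Section~\ref{sec:additive} we return to additive valuations and go past $1/\sqrt2$ when no deletion is needed. Table~\ref{tab:results} summarizes the factors.

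\begin{table}[ht]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
 & Subadditive & Additive\\
\midrule
Best published, all instances & $0.5$ & $0.707$\\
This work, condition \ref{main:i} or \ref{main:ii} & $0.618$ & --\\
This work, distinct favorite goods & $0.618$ & $0.75$, with \efo\\
\bottomrule
\end{tabular}
\caption{\small Guarantees for complete \efx allocations and any number of agents. The first row is due to \citet{PR20} and \citet{HV26}.}
\label{tab:results}
\end{table}

These results fall short of the general problem. We do not obtain $\phi-1$ for all subadditive instances, and we do not improve $1/\sqrt2$ for all additive ones. Remark~\ref{rem:limit} describes instances that our method does not reach.

The main idea is to keep some agents \emph{waiting} with a single good. Such an agent moves only when she can gain a factor $\phi$, and until then her bundle has room for the goods that nobody wants. The difficulty is that the last waiting agent may move while valuable goods are still unallocated. We prevent this by treating those goods as one block, which is included in a candidate bundle before any other good.

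\medskip
\noindent\textbf{Related work.} The factor $\phi-1$ for additive valuations was obtained by \citet{AMN20} and, with a maximum-product matching, by \citet{FHLSY21}. From the former we take the rule that a single good suffices for an agent once it is $\phi$ times better than what remains. From the latter we take the matching used in Section~\ref{sec:additive}. Both algorithms end with the envy cycle elimination of \citet{LMMS04}, as do ours. Repeatedly giving an agent an inclusion-minimal envied set of unallocated goods is due to \citet{CKMS21}, who obtained exact \efx while leaving fewer than $n$ goods unallocated.

For additive valuations, exact \efx allocations exist for three agents \citep{CGM24}. The factor $2/3$ was reached under ordinal conditions, such as agreement on the top $n$ goods, by \citet{MS23}, and in several other special cases by \citet{AFS24}. For three subadditive agents, \citet{AMMMSSW26} guarantee $2^{-1/3}$. Condition~\ref{main:i} is related to envy-free house allocation, and our test for it is the deletion procedure of \citet{GSV19}. Random instances of that problem were studied by them and by \citet{MSu21}.

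\section{Preliminaries}\label{sec:prelims}

Let $N=\{1,\dots,n\}$ be the set of agents and $M$ the set of $m$ goods. Agent $i$ has a valuation $v_i:2^M\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$. It is \emph{monotone}, so $v_i(X)\le v_i(Y)$ whenever $X\subseteq Y$, and \emph{subadditive}, so $v_i(X\cup Y)\le v_i(X)+v_i(Y)$. We write $v_i(g)$ for $v_i(\{g\})$. A \emph{favorite good} of $i$ in $K\subseteq M$ is a good that maximizes $v_i(g)$ over $g\in K$. There may be several.

A \emph{partial allocation} $\mathcal A=(A_1,\dots,A_n)$ is a tuple of pairwise disjoint bundles. Its \emph{pool} is $P=M\setminus\bigcup_i A_i$. We call it an \emph{allocation}, or say that it is \emph{complete}, if $P=\emptyset$. We assume $m>n$, since otherwise we can give each agent at most one good. Throughout, $\phi=(1+\sqrt5)/2$, so that $\phi(\phi-1)=1$.

\subsection{Fairness Concepts}

\begin{definition}
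A partial allocation $\mathcal A$ is
\begin{enumerate}[label=\rm{\alph*)},itemsep=2pt,topsep=2pt]
\item $\alpha$-\efx if $v_i(A_i)\ge\alpha\, v_i(A_j\setminus\{g\})$ for all $i,j\in N$ and all $g\in A_j$;
\item \efo if, for all $i,j\in N$ with $A_j\ne\emptyset$, some $g\in A_j$ satisfies $v_i(A_i)\ge v_i(A_j\setminus\{g\})$.
\end{enumerate}
\end{definition}

In part a), the removed good is allowed to be worthless to $i$.

\subsection{Envy Cycle Elimination}

The procedure of \citet{LMMS04} extends a partial allocation one good at a time. It first rotates bundles along cycles of agents, each of whom strictly prefers the next agent's bundle, until some bundle is envied by nobody. It then adds a good from the pool to that bundle. For monotone valuations it runs in polynomial time, never lowers an agent's value for her own bundle, and preserves \efo.

The next lemma is the usual way of analyzing it for \efx; see \citet{MS23} for the additive version.

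\begin{lemma}\label{lem:ece}
Let $\Gamma\ge\gamma\ge1$ and let $\mathcal A$ be a $(1/\Gamma)$-\efx partial allocation. If $v_i(g)\le(\gamma-1)v_i(A_i)$ for all $i\in N$ and $g\in P$, then envy cycle elimination extends $\mathcal A$ to a $(1/\Gamma)$-\efx allocation.
\end{lemma}

\begin{proof}
Rotations change no bundle and lower no agent's value, so they preserve both hypotheses. Suppose that $g$ is added to an unenvied bundle $B$ while agent $i$ has value $u$. Then $v_i(B\cup\{g\})\le v_i(B)+v_i(g)\le\gamma u$. By monotonicity, the same bound holds for every subset of the new bundle.
\end{proof}

\section{An Algorithm for Subadditive Valuations}\label{sec:algorithm}

The algorithm receives an assignment of one good to each agent, of the following kind. Both conditions of the Main Theorem provide one with $\gamma=\phi$ (Section~\ref{sec:starts}).

\begin{definition}\label{def:start}
Let $\gamma\in[\phi,2]$. Consider a set $D\subseteq M$ with $|D|\le n$ and distinct goods $a_1,\dots,a_n$. Put
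\[
K=M\setminus D,\qquad f_i=\max_{g\in K}v_i(g),\qquad t_i=\frac{f_i}{\gamma-1}.
\]
The pair $(D,a)$ is a \emph{$\gamma$-start} if, for every agent $i$, either $a_i\in D$ and $v_i(a_i)\ge t_i$, or $a_i\in K$ and $v_i(a_i)\ge t_i/\gamma$.
\end{definition}

For $\gamma=\phi$ we have $t_i=\phi f_i$, and the second alternative says that $a_i$ is a favorite good of $i$ in $K$.

The \emph{state} of the algorithm consists of a partial allocation $\mathcal A$ and a set $W$ of \emph{waiting} agents. A waiting agent $i$ holds just her good $a_i\in K$. We write $S=P\cap D$ for the part of the pool that lies in $D$. Fix $\varepsilon\ge0$; for existence alone, the reader may take $\varepsilon=0$. The \emph{target} of agent $i$ is
\[
\theta_i=\begin{cases}t_i,& i\in W,\\ (1+\varepsilon)\,v_i(A_i),& i\notin W.\end{cases}
\]
Agent $i$ \emph{wants} a set $T$ if $v_i(T)>\theta_i$. The directed graph $G$ on $N$ has an edge $i\to j$ whenever $i$ wants $A_j$.

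To \emph{give} $T$ to $i$ means to set $A_i=T$ and remove $i$ from $W$. Goods that no longer belong to any bundle return to the pool. When several sets are given in one line of an algorithm, they are given simultaneously. The quantities $P$, $S$, $\theta_i$ and $G$ always refer to the current state.

\begin{algorithm}[ht]
\DontPrintSemicolon
$A_i=\{a_i\}$ for all $i\in N$; \ $W=\{i: a_i\in K\}$\;
\While{some agent wants $S$\label{line:first}}{
 Let $T\subseteq S$ be inclusion-minimal among the sets wanted by some agent\;
 Give $T$ to an agent who wants it\;
}
\While{$W\ne\emptyset$\label{line:second}}{
 \While{$G$ has a cycle}{
  Give each agent on the cycle the bundle of her successor\label{line:rotate}\;
 }
 \lIf{some agent wants $P$}{run Promote}
 \lElse{run Fill, and stop if it outputs an allocation}
}
Complete $\mathcal A$ by envy cycle elimination and output it\label{line:ece}\;
\caption{Wait-and-Fill$(N,M,D,a,\varepsilon)$}\label{alg:main}
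\end{algorithm}

\begin{algorithm}[ht]
\DontPrintSemicolon
Starting from $Q=S$, add goods of $P\cap K$ to $Q$ one by one until some agent wants $Q$\;
\uIf{$W=\{i\}$ and $i$ wants $Q$}{
 Give $Q$ to $i$\label{line:last}\;
}
\uElseIf{some waiting agent wants $Q$}{
 Let $T\subseteq Q$ be inclusion-minimal among the sets wanted by some waiting agent\;
 Give $T$ to a waiting agent who wants it\label{line:trim}\;
}
\Else{
 Let $j$ want $Q$, and let $j_0\to\dots\to j_r=j$ be a path in $G$ such that $j_0$ has in-degree $0$\;
 Give $A_{j_{k+1}}$ to $j_k$ for $0\le k<r$, and give $Q$ to $j$\label{line:path}\;
}
\caption{Promote}\label{alg:promote}
\end{algorithm}

\begin{algorithm}[ht]
\DontPrintSemicolon
$R=P$\;
\For{every $i\in W$, in any order}{
 \If{no waiting agent wants $\{a_i\}\cup R$}{
  Output $\mathcal A$ with $R$ added to $A_i$ and $Z_k$ added to $A_k$ for each earlier $k\in W$\label{line:out1}\;
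 }
 Let $Z_i\subseteq R$ be inclusion-minimal such that some agent $w(i)\in W$ wants $\{a_i\}\cup Z_i$\;
 $B_i=\{a_i\}\cup Z_i$; \ $R=R\setminus Z_i$\;
}
Let $C$ be the set of agents on a cycle of the map $w:W\to W$\;
Give $B_i$ to $w(i)$ for every $i\in C$\label{line:cycle}\;
\If{$W$ is now empty}{
 Add $R$ to one of the bundles $B_i$ and output the result\label{line:out2}\;
}
\caption{Fill (an output ends the algorithm)}\label{alg:fill}
\end{algorithm}

It helps to see what each part is for. Once an agent has value at least $t_i$, every good of $K$ is small enough for her to apply Lemma~\ref{lem:ece}. Two obstacles remain: the waiting agents have not reached this value, and the goods of $D$ may be large for anyone.

The waiting agents are what allows us to place those goods. If nobody wants the pool, then the pool together with one good of $K$ is acceptable to everybody who is not waiting. Fill uses this to spread the pool over the bundles of the waiting agents. If someone wants the pool, Promote improves an agent instead. Because it builds $Q$ around all of $S$, the last good added to $Q$ is small, and unallocated goods of $D$ never accumulate.

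\section{Fairness Guarantees of Algorithm~\ref{alg:main}}\label{sec:guarantees}

Fix a $\gamma$-start. Until it produces its output, the algorithm only gives agents sets that they want. Hence targets never decrease, and every agent outside $W$ has $v_i(A_i)\ge t_i$. In particular, $\theta_i\ge t_i$ for everyone, and since $\gamma\le2$,
\begin{equation}\label{eq:small}
v_i(g)\le(\gamma-1)\theta_i\le\theta_i\qquad\text{for all } i\in N,\ g\in K.
\end{equation}
It follows that nobody wants the bundle of a waiting agent, and that nobody wants her own bundle.

Call a set $B$ \emph{safe} if, for every $g\in B$,
\[
v_i(B\setminus\{g\})\le\theta_i\ \text{ for } i\in W,
\qquad
v_i(B\setminus\{g\})\le\gamma\theta_i\ \text{ for } i\notin W.
\]
Singletons are safe. A safe set remains safe, because targets do not decrease and $W$ only shrinks. We call a state \emph{regular} if
\begin{enumerate}[label=(R\arabic*),itemsep=2pt,topsep=2pt]
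\item every bundle is safe,\label{R1}
\item nobody wants $S$, and\label{R2}
\item $W\ne\emptyset$ or $S=\emptyset$.\label{R3}
\end{enumerate}
The following three lemmata show that regularity is reached and then maintained.

\begin{lemma}\label{lem:first}
When the loop of line~\ref{line:first} of Algorithm~\ref{alg:main} ends, the state is regular.
\end{lemma}

\begin{proof}
The initial bundles are singletons. Each set $T$ given in the loop is safe, since nobody wants a proper subset of it. This proves \ref{R1}, and \ref{R2} is the stopping condition.

A wanted set is nonempty. Thus, throughout the loop, every agent outside $W$ holds a nonempty subset of $D$. If $W=\emptyset$, we have $n$ disjoint nonempty subsets of a set of size at most $n$. They cover $D$, so $S=\emptyset$, and \ref{R3} holds.
\end{proof}

A cycle of $G$ contains no waiting agent, because no edge enters one. Line~\ref{line:rotate} therefore changes neither $W$, nor $S$, nor the collection of bundles, and it preserves regularity.

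\begin{lemma}\label{lem:promote}
Suppose that the state is regular, $W\ne\emptyset$, $G$ is acyclic, and some agent wants $P$. Then Promote gives at least one agent a set that she wants, and the resulting state is regular.
\end{lemma}

\begin{proof}
Someone wants $P$ and nobody wants $S$. Hence $Q$ is well defined and contains at least one good of $K$. Let $g$ be the last good added to it. Nobody wants $Q\setminus\{g\}$, so subadditivity and \eqref{eq:small} give
\begin{equation}\label{eq:Q}
v_i(Q)\le\theta_i+(\gamma-1)\theta_i=\gamma\theta_i\qquad\text{for all } i\in N.
\end{equation}
We consider the three branches in turn.

\smallskip
\noindent\underline{Case 1 (line~\ref{line:last}).} Afterwards $W=\emptyset$, so $Q$ is safe by \eqref{eq:Q}. The set $Q$ contains all of $S$, and the only good released is $a_i\in K$. Thus the new set $S$ is empty, which gives \ref{R2} and \ref{R3}.

\smallskip
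\noindent\underline{Case 2 (line~\ref{line:trim}).} No waiting agent wants a proper subset of $T$, and \eqref{eq:Q} applies to $T\subseteq Q$. Hence $T$ is safe. The only good released belongs to $K$, so $S$ can only shrink and \ref{R2} persists. Since Case 1 did not apply, at least two agents were waiting. One of them still is, which gives \ref{R3}.

\smallskip
\noindent\underline{Case 3 (line~\ref{line:path}).} No waiting agent wants $Q$. Together with \eqref{eq:Q}, this shows that $Q$ is safe. The path exists because $G$ is acyclic, and it may have length $0$. Every agent on it receives a set that she wants.

The only bundle released is the old bundle $X$ of $j_0$. As $Q$ contains all of the old set $S$, the new set $S$ is $X\cap D$. Nobody wanted $X$, since $j_0$ had in-degree $0$. This gives \ref{R2}.

For \ref{R3}, note that $j_1,\dots,j_r$ have incoming edges and so are not waiting. If $j_0$ was not waiting either, then $W$ is unchanged and nonempty. If $j_0$ was waiting, then $X\subseteq K$ and the new set $S$ is empty.
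\end{proof}

\begin{lemma}\label{lem:fill}
Suppose that the state is regular, $W\neq\emptyset$, and nobody wants $P$. Then Fill either outputs a complete allocation that is $\frac{1}{\gamma(1+\varepsilon)}$-\efx, or reaches a regular state with fewer waiting agents.
\end{lemma}

\begin{proof}
By subadditivity and \eqref{eq:small}, the pool $P$ at the start of the call satisfies
\begin{equation}\label{eq:fill}
v_k(\{a_i\}\cup P)\le\gamma\theta_k\qquad\text{for all } i\in W,\ k\in N.
\end{equation}
We first check that every set $B_i$ is safe. For agents outside $W$, this follows from \eqref{eq:fill}. For a waiting agent, removing $a_i$ leaves $Z_i\subseteq P$, which she does not want. Removing a good of $Z_i$ leaves a set that she does not want either, by the minimality of $Z_i$.

\smallskip
\noindent\underline{Case 1 (output in line~\ref{line:out1}).} The output is complete, since $R$ and the earlier sets $Z_k$ partition $P$. The bundle $\{a_i\}\cup R$ is safe by \eqref{eq:fill} and because no waiting agent wants it. Every other bundle is a current bundle or one of the sets $B_k$, so all bundles are safe.

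A waiting agent $k$ keeps $a_k$. Her bundle is therefore worth at least $t_k/\gamma$ to her, while she values every bundle minus a good at no more than $t_k$. An agent $k\notin W$ keeps $A_k$ and values every bundle minus a good at no more than $\gamma(1+\varepsilon)v_k(A_k)$. The guarantee follows.

\smallskip
\noindent\underline{Case 2 (the \emph{for} loop ends without an output).} The sets $B_i$ are pairwise disjoint, and $w$ restricts to a permutation of $C$. In line~\ref{line:cycle}, each agent of $C$ thus receives one safe set that she wants, and no good is released.

If some agent is still waiting, then \ref{R1} and \ref{R3} hold. So does \ref{R2}, because $S$ has not grown.

Otherwise $C$ was all of $W$, so $R$ is exactly the remaining pool, and line~\ref{line:out2} outputs a complete allocation. Nobody is waiting any more, so the enlarged bundle is safe by \eqref{eq:fill}. Every agent $k$ therefore values every bundle minus a good at no more than $\gamma(1+\varepsilon)$ times her own bundle.
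\end{proof}

\subsection{Envy-Freeness up to Any Good}

\begin{theorem}\label{thm:main}
Given a $\gamma$-start and $\varepsilon\ge0$, Algorithm~\ref{alg:main} outputs a complete $\frac{1}{\gamma(1+\varepsilon)}$-\efx allocation. If $\varepsilon>0$, it uses a number of value queries and operations polynomial in $n$, $m$ and $1/\varepsilon$.
\end{theorem}

\begin{proof}
Every iteration of a \emph{while} loop of Algorithm~\ref{alg:main} either produces the output or gives some agent a set that she wants. Receiving a wanted set strictly raises her target. Targets take finitely many values, so the loops end.

By Lemmata~\ref{lem:first}--\ref{lem:fill}, the state is regular whenever the condition of line~\ref{line:second} is tested, and any output of Fill has the stated guarantee. Suppose that line~\ref{line:ece} is reached instead. Then $W=\emptyset$, so the partial allocation is $\frac{1}{\gamma(1+\varepsilon)}$-\efx by \ref{R1}. By \ref{R3}, the pool is contained in $K$. Every good $g$ in it thus satisfies
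\[
v_i(g)\le f_i=(\gamma-1)t_i\le(\gamma-1)v_i(A_i)\qquad\text{for all } i\in N,
\]
and Lemma~\ref{lem:ece} applies with $\Gamma=\gamma(1+\varepsilon)$.

Now let $\varepsilon>0$. The sets given to agent $i$ have positive value, and each is worth more than $1+\varepsilon$ times the previous one. By monotonicity and subadditivity, the value of a nonempty set lies in $[v_i(g),\,m\,v_i(g)]$, where $g$ is her favorite good in that set. Hence she is given at most $m\bigl(1+\log_{1+\varepsilon}m\bigr)$ sets in total.

Each iteration takes polynomial time. In particular, the properties for which we need inclusion-minimal sets are all monotone, so such a set is found by deleting goods one at a time while the property still holds.
\end{proof}

\begin{corollary}\label{cor:robust}
Let $\lambda\in[1,2]$. Suppose that, after deleting at most $n$ goods, the agents can be given distinct goods, each worth at least $1/\lambda$ of the recipient's favorite remaining good. Then there is a complete $\frac{2}{1+\sqrt{1+4\lambda}}$-\efx allocation.
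\end{corollary}

\begin{proof}
Take $\gamma=(1+\sqrt{1+4\lambda})/2\in[\phi,2]$. Then $\gamma(\gamma-1)=\lambda$, so $t_i/\gamma=f_i/\lambda$, and the hypothesis describes a $\gamma$-start. Apply Theorem~\ref{thm:main} with $\varepsilon=0$.
\end{proof}

\subsection{Finding a Start}\label{sec:starts}

For $U\subseteq N$ and $K\subseteq M$, consider the bipartite graph that joins each agent of $U$ to her favorite goods in $K$. For $V\subseteq U$, let $F(V)$ be the set of neighbors of $V$. If no matching covers $U$, Hall's theorem gives an inclusion-minimal set $V$ with $|F(V)|<|V|$, which we call a \emph{minimal violator}. For any $z\in V$, the set $V\setminus\{z\}$ satisfies Hall's condition. Hence $|F(V)|=|V|-1$, and $V\setminus\{z\}$ can be matched onto $F(V)$.

A minimal violator can be found in polynomial time. Start with $V=U$, and remove agents one at a time as long as the remaining ones cannot all be matched.

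\begin{proposition}\label{prop:start}
Under either condition of the Main Theorem, a $\phi$-start can be computed in polynomial time.
\end{proposition}

\begin{proof}
\underline{Condition \ref{main:i}.} We follow \citet{GSV19}. Let $K^*$ be a set with $|M\setminus K^*|\le n$ in which the agents have distinct favorites. Start with $U=N$ and $K=M$. While no matching covers $N$, delete $F(V)$ from $K$ for a minimal violator $V$.

We claim that $K^*\subseteq K$ throughout. Suppose that this holds before a deletion and that $X=F(V)\cap K^*$ is nonempty. Let $V'$ be the nonempty set of agents of $V$ who are adjacent to $X$. For such an agent, a favorite in $K^*$ is also a favorite in $K$, and so it lies in $X$. As the agents have distinct favorites in $K^*$, we get $|V'|\le|X|$. Then
\[
|F(V\setminus V')|\le|F(V)|-|X|<|V|-|V'|,
\]
which contradicts the minimality of $V$ and proves the claim.

In particular, $K$ stays nonempty, so every round deletes a good. At the end, $D=M\setminus K$ has at most $n$ goods, and the matching completes a $\phi$-start.

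\smallskip
\noindent\underline{Condition \ref{main:ii}.} Start again with $U=N$ and $K=M$. While no matching covers $U$, take a minimal violator $V$ and an agent $z\in V$, and match $V\setminus\{z\}$ onto $F(V)$. Let $a_i$ be the good matched to $i$. Remove these agents from $U$ and the goods of $F(V)$ from $K$.

We have $|K|-|U|=m-n>0$ throughout, so $F(V)$ is nonempty and every round makes progress. An agent $i$ who leaves $U$ has all her current favorites deleted from $K$. Every good that remains in $K$ is therefore worth strictly less than $a_i$ to her, and by condition~\ref{main:ii} it is worth at most $v_i(a_i)/\phi$. Thus $v_i(a_i)\ge\phi f_i=t_i$ at the end.

The agents left in $U$ are matched to distinct favorites in $K$, and $D=M\setminus K$ has $n-|U|\le n$ goods. This is a $\phi$-start.
\end{proof}

Since $1/\phi=\phi-1$ and $\frac{1}{\phi(1+\varepsilon)}\ge\phi-1-\varepsilon$, Theorem~\ref{thm:main} and Proposition~\ref{prop:start} prove the Main Theorem.

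\subsection{Almost All Ranking Profiles}

A \emph{ranking profile} specifies a linear order of $M$ for each agent. An instance is \emph{consistent} with it if $v_i(g)\ge v_i(h)$ whenever $i$ ranks $g$ above $h$.

\begin{proposition}\label{prop:random}
Let $m\ge5n$. For at least a $1-e^{-n/24}$ fraction of the ranking profiles, every consistent instance with monotone subadditive valuations has a complete $(\phi-1)$-\efx allocation.
\end{proposition}

\begin{proof}
Draw the rankings independently and uniformly at random. Start with $D=\emptyset$ and all agents unassigned. In each step, an unassigned agent points to her highest-ranked good outside $D$. If nobody holds it, she takes it. Otherwise there is a \emph{collision}: the good is added to $D$, and its holder becomes unassigned. Stop when everybody is assigned or when $|D|>n$.

An assigned agent always holds her highest-ranked good outside $D$. So, if the process stops with everybody assigned, every consistent instance satisfies condition~\ref{main:i}.

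Reveal each ranking only as far as needed. All the revealed goods of an unassigned agent lie in $D$, so the good she points to is uniform in $M\setminus D$, given the history. Every step is therefore a collision with conditional probability at most $n/(m-n)\le1/4$.

After $r$ steps with $c$ collisions, we have $|D|=c$, and exactly $r-2c$ agents are assigned. Hence the process can fail only if more than $n$ collisions occur within its first $3n$ steps. The number of collisions in those steps is stochastically dominated by a binomial variable with parameters $3n$ and $1/4$. By Hoeffding's inequality, the probability of failure is at most
\[
\exp\bigl(-2(n/4)^2/(3n)\bigr)=e^{-n/24}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:limit}
A $\phi$-start need not exist. Suppose that $n\ge2$ and that all agents have the same values for single goods, with these values distinct and contained in $[1,\phi)$. Then no good of $D$ is worth $\phi f_i$, and the agents share a unique favorite in $K$. Allowing a larger set $D$ does not repair our argument: all agents might stop waiting in the first loop while goods of $D$ remain unallocated, so that \ref{R3} fails. We do not know whether $\phi-1$ is achievable for all such instances.
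\end{remark}

\section{EFX and EF1 for Additive Agents with Distinct Favorites}\label{sec:additive}

When no deletion is needed and the valuations are additive, a short argument gives a factor above $1/\sqrt2$. Every agent receives her favorite good, a second good through a maximum-product matching, and a third good if she needs one.

\begin{theorem}\label{thm:additive}
If the valuations are additive and the agents can be given distinct favorite goods in $M$, then an allocation that is both $3/4$-\efx and \efo can be computed in polynomial time.
\end{theorem}

\begin{proof}
Let $a_1,\dots,a_n$ be distinct favorites. An agent who values every good at $0$ is satisfied by any allocation, so we may replace her values by $1$. We then scale each valuation so that $v_i(a_i)=1$. We also add goods of value $0$ to everyone until there are at least $3n$ goods. Discarding them at the end preserves both properties.

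Among the goods other than $a_1,\dots,a_n$, choose distinct goods $b_1,\dots,b_n$ that maximize $\prod_i(1+v_i(b_i))$. This is an assignment problem. Put $s_i=v_i(b_i)\le1$. For every good $c$ that is still unassigned and all $i\ne j$, optimality gives
\begin{equation}\label{eq:nash}
v_i(c)\le s_i
\qquad\text{and}\qquad
\bigl(1+v_i(b_j)\bigr)\bigl(1+v_j(c)\bigr)\le(1+s_i)(1+s_j).
\end{equation}
The first inequality compares with giving $c$ to $i$. The second compares with giving $b_j$ to $i$ and $c$ to $j$.

Set $A_j=\{a_j,b_j\}$ for all $j$. Then let each agent $j$ in turn add her favorite unassigned good $c_j$ to $A_j$, provided that $v_j(c_j)>(1+s_j)/3$.

Afterwards, every unassigned good is worth at most $v_j(A_j)/3$ to each agent $j$. If she declined a third good, this follows from the rule. If she took one, each of her three goods is worth at least as much to her as any unassigned good.

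We claim that the partial allocation is $5/6$-\efx and \efo. Fix $i\ne j$. If $|A_j|=2$, removing either good leaves value at most $1\le v_i(A_i)$. If $|A_j|=3$, removing $a_j$ or $b_j$ leaves value at most $1+v_i(c_j)\le1+s_i\le v_i(A_i)$, which already gives \efo. Removing $c_j$ leaves, by \eqref{eq:nash}, value at most
\[
1+v_i(b_j)\le(1+s_i)\,\frac{1+s_j}{1+(1+s_j)/3}\le\frac65\,(1+s_i)\le\frac65\,v_i(A_i).
\]
Here we used that $x/(1+x/3)$ is increasing and that $1+s_j\le2$.

Finally, we run envy cycle elimination. It preserves \efo, and by Lemma~\ref{lem:ece} with $\Gamma=\gamma=4/3$ the result is $3/4$-\efx.
\end{proof}

\appendix
\section{An Example Illustrating the Role of Additivity}\label{app:example}

Take two agents and five goods $a_1,a_2,b_1,b_2,g$. Agent $2$ values every nonempty set at $1$. Agent $1$ values a set at $2$ if it contains both $a_2$ and $g$, and values every other nonempty set at $1$. Both valuations are monotone. They are subadditive because all nonempty sets have value in $[1,2]$. Every good is a favorite of both agents, so condition~\ref{main:i} holds without deletions.

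Two rounds of drafting may produce the bundles $\{a_1,b_1\}$ and $\{a_2,b_2\}$. Neither is envied, so envy cycle elimination may add $g$ to the second. Agent $1$ then has value $1$, but she values that bundle at $2$ after $b_2$ is removed. The allocation is only $1/2$-\efx.

In Algorithm~\ref{alg:main}, with $D=\emptyset$, both agents start out waiting with target $\phi$. Nobody wants the pool $\{b_1,b_2,g\}$, so Fill is called. If it considers agent $2$ first, it sets $Z_2=\{g\}$, since agent $1$ wants $\{a_2,g\}$. Nobody wants $\{a_1,b_1,b_2\}$, so the output is $(\{a_1,b_1,b_2\},\{a_2,g\})$, which is \efx.

\end{document}
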